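\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\bn}{\{-1,1\}^n}
\newcommand{\bu}{\bm{u}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bh}{\bm{h}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\mass}{\mathrm{mass}}
\newcommand{\clip}{\mathrm{clip}}
\newcommand{\dcnf}{\delta_{\mathrm{CNF}}}

\title{Fooling Polytopes: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of O'Donnell, Servedio, and Tan that intersections of $m$ halfspaces over $\{0,1\}^n$ can be $\delta$-fooled with seed length $\poly(\log m,1/\delta)\cdot\log n$. The generator is simpler than theirs, and its seed is slightly shorter. Beyond textbook facts, the proof uses only a generator for small-width CNFs, which the original proof also uses.
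\end{abstract}

\section{Introduction}

One aim of unconditional derandomization is to build pseudorandom generators (PRGs) for natural classes of Boolean functions without any hardness assumption. Halfspaces have been an important test case \cite{DGJ10,MZ13,GKM18}, and intersections of halfspaces are the natural next class. An intersection of $m$ halfspaces is a polytope with at most $m$ facets, or the feasible set of a $\{0,1\}$-integer program with $m$ constraints. By running through the seeds of a PRG for this class, one can deterministically estimate the fraction of feasible points of every such program.

O'Donnell, Servedio, and Tan \cite{OST22} constructed a PRG for this class whose seed length is polylogarithmic in $m$. This paper gives a much shorter proof of their theorem. We first recall the results that led to it.

\subsection{Prior work on PRGs for intersections of halfspaces}

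Gopalan, O'Donnell, Wu, and Zuckerman \cite{GOWZ10} fooled all monotone functions of $m$ halfspaces, with a seed longer than $m$. Harsha, Klivans, and Meka \cite{HKM12} obtained a polylogarithmic dependence on $m$ for \emph{regular} halfspaces, in which every coefficient is small compared with the $2$-norm of the coefficient vector. Their result also gives a PRG for arbitrary polytopes over Gaussian space; see \cite{CDS19} for another. Servedio and Tan \cite{ST17} handled halfspaces with small integer weights by combining the method of \cite{HKM12} with results on fooling CNFs.

All restrictions on the halfspaces were removed in \cite{OST22}. We know of no other proof of that result. Its recent extension to thresholds of halfspaces by Qin, Yao, Zhao, and Zhou \cite{QYZZ26} reuses the generator, the structural reduction, and the anticoncentration theorem of \cite{OST22}.

\subsection{This work: A short proof for general halfspaces}

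\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|l|l|}
\hline
Reference & Halfspaces allowed & Seed length\\ \hline
\cite{GOWZ10} & arbitrary & $O((m\log(m/\delta)+\log n)\log(m/\delta))$\\ \hline
\cite{HKM12} & sufficiently regular & $\poly(\log m,1/\delta)\cdot\log n$\\ \hline
\cite{ST17} & integer weights at most $W$ & $\poly(\log m,W,1/\delta,\log n)$\\ \hline
\cite{OST22} & arbitrary & $\widetilde O((\log m)^{6+c}/\delta^{2+c})\cdot\log(mn)$, any constant $c>0$\\ \hline\hline
This work & arbitrary & $\widetilde O((\log m)^{6}/\delta^{2})\cdot\log(mn)$\\ \hline
\end{tabular}
\caption{Seed lengths for $\delta$-fooling intersections of $m$ halfspaces over $\{0,1\}^n$.}
\label{tab}
\end{table}

\begin{theorem}[PRG for polytopes]\label{thm:main}
Let $m,n\ge2$ and $\delta\in(0,1)$. Intersections of $m$ halfspaces over $\{0,1\}^n$ are $\delta$-fooled by an explicit PRG with seed length
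\[
\widetilde O\big((\log m)^6/\delta^2\big)\cdot\log(mn)\ \le\ \poly(\log m,1/\delta)\cdot\log n .
\]
\end{theorem}

The bound on the right is the main theorem of \cite{OST22}. Table~\ref{tab} compares the exponents.

Our generator hashes the variables into buckets and fills each bucket with an independent draw from a PRG for small-width CNFs. We take that PRG from Gopalan, Meka, and Reingold \cite{GMR13}, as does \cite{OST22}. Any proof of Theorem~\ref{thm:main} must deal with CNFs, since every clause is a halfspace. We do not use any lemma of \cite{OST22} as a black box.

\section{Overview of our proof}

\subsection{Background: the analysis of \cite{OST22}}

The original proof has four parts.
\begin{enumerate}
\item Critical index theory \cite{Ser07,DGJ10} approximates each halfspace by one with a sparse ``head'' and a regular ``tail.'' The approximation must also hold for pseudorandom inputs, so the generator's output is XORed with a string of bounded independence.
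\item The polytope is replaced by a smooth \emph{mollifier}, whose derivatives are controlled by a theorem of Bentkus \cite{Ben90}.
\item The boundary of the polytope is shown to contain few points of the cube. This takes an edge-counting argument that extends work of Kane \cite{Kan14}, a robust version of that argument, and a random bucketing step that makes it apply to regular tails.
\item The buckets are made pseudorandom one at a time, and each step is analyzed by a Taylor expansion. The main terms are handled by a PRG for CNFs. The remainder is handled by Rosenthal's inequality and a second XOR with bounded independence.
\end{enumerate}

\subsection{The new ingredients}

We measure a coefficient vector $a$ by one number,
\[
\mass(a)=\sum_j\min(a_j^2,1).
\]
After an arbitrarily small perturbation and a rescaling, neither of which changes the halfspace on the cube, we may give $a$ any mass in $(0,n]$. This observation replaces part 1. The proof then rests on three statements, in which $q=\Theta(\log(m/\delta))$.

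\medskip\noindent\textbf{Large mass gives anticoncentration.}
If every row has mass $K$, then the points within $\Lambda\ge1$ of the boundary have probability $O(\Lambda\sqrt{(\log m)/K})$. It does not matter whether the mass comes from large or small coefficients. One summation by parts proves this, and it replaces all of part 3.

\medskip\noindent\textbf{Small mass reduces to CNFs.}
If every row has mass at most $q$, then any PRG for width-$q$ CNFs with small enough error fools the mollified polytope. Our mollifier is $\exp(-\sum_i e^{v_i/\lambda})$. It is bounded by $1$ on a complex strip, so Cauchy's estimate replaces Bentkus's theorem. The Taylor remainder is dominated by a polynomial that the CNF generator also fools. Hence we need moment bounds only for uniform bits, and no XOR is required.

\medskip\noindent\textbf{Hashing divides the mass.}
Hashing a row of mass $K=qL/6$ into $L$ buckets leaves mass at most $q$ in each bucket, with high probability.

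\medskip
The mollifier blurs the boundary over a width $\Lambda=O(q^2)$. The resulting error is $O(q^2/\sqrt L)$, so $L\approx q^4/\delta^2$ buckets suffice.

\subsection{Relation to earlier work}

The closest work is \cite{OST22}, and we keep its outline. The hybrid argument over buckets with a mollifier comes from \cite{MZ13,HKM12}. The idea of expanding around the head, and of using a product mollifier to write the Taylor terms as combinations of CNFs, is due to \cite{OST22}. The construction that fills hashed buckets with independent copies of a CNF generator appears in the DNF counting algorithms of \cite{LV96,GMR13}. Our hashing bound is a weighted form of a lemma in \cite[Section~4]{GMR13}, proved by the method of \cite{SSS95}.

Mass is the truncated second moment in Esseen's concentration inequality \cite{Ess68}, which covers the case $m=1$ of our anticoncentration bound. A related split into large and small coefficients is used in \cite{Mon90}. Bounding the size of a boundary by a correlation with linear functions is an idea from \cite{Kan14,OST22}, and the Gaussian counterparts of our bound are in \cite{Naz03,CCK15}. Our mollifier is a function of the soft maximum $\lambda\ln\sum_i e^{v_i/\lambda}$, a standard tool for high-dimensional central limit theorems \cite{CCK13}; smoothing by Gumbel variables is also used in \cite{CCKK26}.

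What we believe is new is the use of mass in place of the critical index, the proof of Theorem~\ref{thm:anti}, and the resulting direct reduction from polytopes to CNFs.

\section{Preliminaries}

From now on the cube is $\bn$. Random variables are in boldface, and $\bu$ is uniform on $\bn$. We write $A_i$ for the $i$-th row of a matrix $A\in\R^{m\times n}$, and $\vec 1$ for the all-ones vector. For a polytope $Ax\le b$ we put
\[
M(x)=\max_{i\in[m]}\,(A_i\cdot x-b_i),
\]
so that the polytope is the set $\{x: M(x)\le0\}$.

\begin{definition}[Mass]
The \emph{mass} of $a\in\R^n$ is $\mass(a)=\sum_j\min(a_j^2,1)$. A matrix $A$, or a polytope $Ax\le b$, \emph{has mass $K$} if $\mass(A_i)=K$ for every $i$. ``Mass at most $K$'' is defined in the same way.
\end{definition}

\subsection{Two textbook estimates}

\begin{fact}[Sums of random signs]\label{fact:signs}
Let $w_1,\dots,w_m\in\R^n$ satisfy $\|w_i\|_2^2\le K$. Then $\E[(w_i\cdot\bu)^q]\le(qK)^{q/2}$ for every even $q\ge2$, and $\E[\max_i|w_i\cdot\bu|]\le\sqrt{2K\ln(2m)}$.
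\end{fact}

\begin{fact}[Cauchy's estimate]\label{fact:cauchy}
If $f$ is entire and $|f(\zeta)|\le1$ whenever $|\mathrm{Im}\,\zeta|\le\rho$, then $|f^{(r)}(t)|/r!\le\rho^{-r}$ for all $t\in\R$ and all integers $r\ge0$.
\end{fact}

\subsection{Pseudorandomness preliminaries}

A random string $\by\in\bn$ \emph{$\delta$-fools} $F:\bn\to\R$ if $|\E[F(\by)]-\E[F(\bu)]|\le\delta$. A PRG $\delta$-fools $F$ if its output on a uniform seed does. It is \emph{explicit} if it runs in time polynomial in $n$ and the seed length.

A random function $\bh:[n]\to[L]$ is \emph{$q$-wise uniform} if its values at any $q$ distinct points are independent and uniform. When $L\le n$ is a power of two, such a function can be sampled explicitly from $O(q\log n)$ bits \cite[Section~3.5]{Vad12}.

The next result is \cite[Theorem~3.1]{GMR13}, in the slightly weaker form quoted in \cite{OST22}.

\begin{theorem}[PRG for small-width CNFs]\label{thm:gmr}
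For all $w\ge2$ and $\dcnf\in(0,1/2)$, an explicit PRG $\dcnf$-fools all width-$w$ CNFs over $\bn$ with seed length
\[
O\big(w^2\log^2(w\log(1/\dcnf))+w\log(w)\log(1/\dcnf)+\log\log n\big).
\]
\end{theorem}

A \emph{$q$-junta} is a function that depends on at most $q$ coordinates. As in \cite{OST22}, we use that fooling CNFs implies fooling products of juntas.

\begin{fact}[Products of juntas]\label{fact:juntas}
Let $G$ be a product of any number of $q$-juntas $\bn\to[-1,1]$, at most $q$ of which take a negative value. If $\by$ $\dcnf$-fools width-$q$ CNFs, then it $2^q\dcnf$-fools $G$.
\end{fact}

\begin{proof}
Split each factor that takes a negative value into its positive and negative parts. This writes $G$ as a signed sum of at most $2^q$ products of $[0,1]$-valued $q$-juntas. Each such product satisfies $\prod_i g_i(x)=\E\prod_i\Ind[g_i(x)\ge\bm t_i]$, where the $\bm t_i$ are independent and uniform on $[0,1]$. For fixed thresholds, the product of indicators is a width-$q$ CNF.
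\end{proof}

\section{Our PRG}

\begin{definition}[Our generator]\label{def:prg}
Let $\bh:[n]\to[L]$ be $q$-wise uniform. Let $\by^1,\dots,\by^L\in\bn$ be outputs of the PRG of Theorem~\ref{thm:gmr} with width $q$ and error $\dcnf$, independent of each other and of $\bh$. The generator outputs the string $\bz$ given by
\[
\bz_j=\by^{\bh(j)}_j\qquad(j\in[n]).
\]
\end{definition}

\subsection{Setting of parameters}\label{sec:params}

We aim for error $O(\delta)$, and set
\[
q=6\lceil\log_2(m/\delta)\rceil,\qquad
L=\text{the power of two in }\big[q^4/\delta^2,\,2q^4/\delta^2\big),\qquad
\dcnf=(4mn)^{-q}.
\]
The analysis also uses
\[
K=qL/6,\qquad \lambda=2q,\qquad \theta=q\lambda=2q^2 .
\]
Since $2^{q/2}\ge(m/\delta)^3$, we have
\begin{equation}\label{eq:small}
mL2^{-q}\le 2q^4\,2^{-q/2}\cdot\delta=O(\delta).
\end{equation}

\paragraph{Seed length.}
If $n<K$, then $n$ uniform bits already meet the bound of Theorem~\ref{thm:main}. So we assume $n\ge K$ from now on, and in particular $q,L\le n$. The hash function costs $O(q\log n)$ bits. Since $\log(1/\dcnf)=q\log(4mn)$, each $\by^\ell$ costs $O(q^2\log q\cdot\log(mn))$ bits. The total is
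\begin{equation}\label{eq:seed}
O\big(q^6\log q\cdot\delta^{-2}\cdot\log(mn)\big)=\widetilde O\big((\log m)^6/\delta^2\big)\cdot\log(mn).
\end{equation}

\section{Reduction to polytopes of mass $K$}

\begin{lemma}[Normalization]\label{lem:normalize}
If $0<K\le n$, then every halfspace over $\bn$ can be written as $\Ind[a\cdot x\le t]$ with $\mass(a)=K$.
\end{lemma}

\begin{proof}
Start with any representation. Raise $t$ slightly, so that no point of the cube has $a\cdot x=t$. Then perturb $a$ slightly, so that all its entries are nonzero. Neither step changes the function on the cube. The map $s\mapsto\mass(sa)$ is continuous, vanishes at $s=0$, and equals $n$ for large $s$. So it equals $K$ at some $s>0$, and we replace $(a,t)$ by $(sa,st)$.
\end{proof}

It is therefore enough to prove the following.

\begin{theorem}[Fooling polytopes of mass $K$]\label{thm:fixed}
With the parameters of Section~\ref{sec:params}, every $A\in\R^{m\times n}$ of mass $K$ and every $b\in\R^m$ satisfy
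\[
\big|\Pr[A\bz\le b]-\Pr[A\bu\le b]\big|=O(\delta).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:fixed}]
Apply Lemma~\ref{lem:normalize} to each of the $m$ halfspaces. Theorem~\ref{thm:fixed} then shows that $\bz$ fools their intersection with error $O(\delta)$. Dividing $\delta$ by an absolute constant gives error $\delta$, and the seed length is \eqref{eq:seed}.
\end{proof}

\section{The mollifier and its properties}

\begin{definition}[Gumbel mollifier]
Let $\psi(\zeta)=\exp(-e^{\zeta/\lambda})$, and let $\Psi(v)=\prod_{i=1}^m\psi(v_i)$.
\end{definition}

The function $\psi$ is entire and maps $\R$ into $(0,1)$. We need two more properties.

\begin{lemma}[Properties of the mollifier]\label{lem:moll}\leavevmode
\begin{enumerate}
\item If $|\mathrm{Im}\,\zeta|\le\lambda$, then $|\psi(\zeta)|\le1$.
\item For all $v\in\R^m$,
\[
\Ind[\max\nolimits_i v_i\le-\theta]-m2^{-q}\ \le\ \Psi(v)\ \le\ \Ind[\max\nolimits_i v_i\le\theta]+m2^{-q}.
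\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $|\mathrm{Im}\,\zeta|\le\lambda$, then $e^{\zeta/\lambda}$ has positive real part, because $1<\pi/2$. This gives Item 1. For Item 2, recall that $\theta/\lambda=q$. If $\max_i v_i\le-\theta$, then $\Psi(v)\ge\exp(-me^{-q})\ge1-m2^{-q}$. If $\max_i v_i>\theta$, then $\Psi(v)\le\exp(-e^q)\le2^{-q}$. The remaining cases follow from $0\le\Psi\le1$.
\end{proof}

\section{Boolean anticoncentration near the boundary}

The theorem of this section holds for every $K>0$.

\begin{theorem}[Large mass gives anticoncentration]\label{thm:anti}
Let $A\in\R^{m\times n}$ have mass $K>0$. For all $b\in\R^m$ and $\Lambda\ge0$,
\[
\Pr\big[|M(\bu)|\le\Lambda\big]\le(4\Lambda+6)\sqrt{\frac{2\ln(2m)}{K}} .
\]
\end{theorem}

\begin{proof}
Let $\clip(t)$ be the point of $[-1,1]$ nearest to $t$; this function is odd and nondecreasing. Put $W_{ij}=\clip(A_{ij})$, so that $\|W_i\|_2^2=K$ for every $i$. Let $\phi(t)$ be the point of $[0,2\Lambda+3]$ nearest to $t+\Lambda+2$. Then $\phi$ is nonnegative and nondecreasing. If $|t|\le\Lambda$, then $\phi(t)\ge2$ and $\phi$ has slope $1$ on $[t-1,t+1]$.

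For each $x\in\bn$, fix a row $i(x)$ that attains the maximum in $M(x)$, and define
\[
V(x)=\phi(M(x))\,W_{i(x)}\in\R^n .
\]
We bound $\E[\bu\cdot V(\bu)]$ from both sides. By Fact~\ref{fact:signs},
\begin{equation}\label{eq:upper}
\E[\bu\cdot V(\bu)]\le(2\Lambda+3)\,\E\big[\max\nolimits_i|W_i\cdot\bu|\big]\le(2\Lambda+3)\sqrt{2K\ln(2m)} .
\end{equation}
For the lower bound, let $x^{\oplus j}$ be $x$ with coordinate $j$ flipped. We claim that for all $x$ and $j$,
\begin{equation}\label{eq:edge}
x_j\big(V_j(x)-V_j(x^{\oplus j})\big)\ \ge\ W_{i(x),j}^2\cdot\Ind\big[|M(x)|\le\Lambda\big].
\end{equation}
The left side has expectation $2\,\E[\bu_jV_j(\bu)]$ at $x=\bu$. Summing over $j$ therefore gives
\[
2\,\E[\bu\cdot V(\bu)]\ge K\cdot\Pr\big[|M(\bu)|\le\Lambda\big],
\]
and with \eqref{eq:upper} this proves the theorem.

To prove \eqref{eq:edge}, write $x'=x^{\oplus j}$ and
\[
p=x_jA_{i(x),j},\qquad p'=x_jA_{i(x'),j},\qquad d=\tfrac12\big(M(x)-M(x')\big).
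\]
Evaluating row $i(x)$ at $x'$ gives $M(x')\ge M(x)-2p$. Evaluating row $i(x')$ at $x$ gives $M(x)\ge M(x')+2p'$. Thus $p'\le d\le p$, and the left side of \eqref{eq:edge} is
\begin{multline*}
\clip(p)\,\phi(M(x))-\clip(p')\,\phi(M(x'))\\
\ge\ \big(\clip(p)-\clip(d)\big)\,\phi(M(x))\ +\ \clip(d)\,\big(\phi(M(x))-\phi(M(x)-2d)\big).
\end{multline*}
Both terms on the right are nonnegative, because $d\le p$ and $\phi$ is nonnegative and nondecreasing. Now suppose $|M(x)|\le\Lambda$. Then $\phi(M(x))\ge2\ge\clip(p)+\clip(d)$, so the first term is at least $\clip(p)^2-\clip(d)^2$. Also $|\phi(M(x))-\phi(M(x)-2d)|\ge\min(2|d|,1)\ge|\clip(d)|$, so the second term is at least $\clip(d)^2$. Their sum is at least $\clip(p)^2=W_{i(x),j}^2$.
\end{proof}

\begin{remark}
If $|A_{ij}|\ge1$ for all $i,j$, then $A$ has mass $n$. Taking $\Lambda=1$ and shifting $b$ gives $\Pr[-2<M(\bu)\le0]\le10\sqrt{2\ln(2m)/n}$. Up to the constant, this is the Littlewood--Offord theorem for polytopes of \cite{OST22}.
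\end{remark}

\section{Fooling the mollifier}

\begin{theorem}[The generator fools $\Psi$]\label{thm:soft}
Let $A\in\R^{m\times n}$ have mass $K=qL/6$. For all $v\in\R^m$,
\[
\big|\E[\Psi(v+A\bz)]-\E[\Psi(v+A\bu)]\big|\le4mL2^{-q}.
\]
\end{theorem}

We first treat one bucket, then show that every bucket has small mass, and finally combine the buckets.

\subsection{A single bucket}

\begin{lemma}[Small mass reduces to CNFs]\label{lem:swap}
Let $B\in\R^{m\times n}$ have mass at most $q$, and suppose that $\by$ $\dcnf$-fools width-$q$ CNFs. For all $v\in\R^m$,
\[
\big|\E[\Psi(v+B\by)]-\E[\Psi(v+B\bu)]\big|\le3m2^{-q}.
\]
\end{lemma}

\begin{proof}
Write $B=H+T$, where $H$ keeps the entries of magnitude greater than $1$ and $T$ keeps the others. By the bound on the mass, each row $H_i$ has at most $q$ nonzero entries, and $\|T_i\|_2^2\le q$.

Fix $x\in\bn$ and consider the entire function $f(s)=\Psi(v+Hx+s\,Tx)$. By Item 1 of Lemma~\ref{lem:moll}, $|f(s)|\le1$ whenever $|\mathrm{Im}\,s|\cdot\|Tx\|_\infty\le\lambda$. Fact~\ref{fact:cauchy} gives $|f^{(q)}(s)|/q!\le(\|Tx\|_\infty/\lambda)^q$ for all real $s$. Since $q$ is even, Taylor's theorem on $[0,1]$ yields
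\begin{equation}\label{eq:taylor}
|\Psi(v+Bx)-P(x)|\ \le\ R(x):=\lambda^{-q}\sum_{i=1}^m(T_i\cdot x)^q,
\end{equation}
where
\[
P(x):=\sum_{r<q}\frac{f^{(r)}(0)}{r!}
=\sum_{\substack{\alpha_1,\dots,\alpha_m\ge0\\ \alpha_1+\dots+\alpha_m<q}}\ \prod_{i=1}^m\frac{\psi^{(\alpha_i)}(v_i+H_i\cdot x)}{\alpha_i!}\,(T_i\cdot x)^{\alpha_i}.
\]

We next show that $\by$ fools both $P$ and $R$. Expand each product of linear forms $T_i\cdot x$ into monomials, without collecting terms. Then $P$ has at most $\sum_{r<q}(mn)^r\le(mn)^q$ terms, and $R$ has $mn^q\le(mn)^q$ terms. Each monomial has degree at most $q$ and a coefficient in $[-1,1]$, so it is a $q$-junta with values in $[-1,1]$.

A term of $R$ is one such monomial. A term of $P$ is one such monomial times the $m$ factors $\psi^{(\alpha_i)}(v_i+H_i\cdot x)/\alpha_i!$. These factors are $q$-juntas. They take values in $[-1,1]$ by Fact~\ref{fact:cauchy}, since $\lambda\ge1$. They are positive unless $\alpha_i>0$, which holds for at most $q-1$ indices. So Fact~\ref{fact:juntas} applies to every term, and $\by$ fools each of $P$ and $R$ with error at most $(mn)^q\cdot2^q\dcnf=2^{-q}$.

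Finally, Fact~\ref{fact:signs} gives $\E[R(\bu)]\le m(q/\lambda)^q=m2^{-q}$. By \eqref{eq:taylor}, the difference we are bounding is at most
\[
\big|\E[P(\by)]-\E[P(\bu)]\big|+\E[R(\by)]+\E[R(\bu)]\le(2m+2)2^{-q}\le3m2^{-q}.\qedhere
\]
\end{proof}

\subsection{Dividing the mass among the buckets}

Given $h:[n]\to[L]$, let $A^{h,\ell}$ be $A$ with all columns outside $h^{-1}(\ell)$ set to zero. Call $h$ \emph{good} if $A^{h,\ell}$ has mass at most $q$ for every $\ell\in[L]$.

\begin{proposition}[Hashing divides the mass]\label{prop:hash}
If $A$ has mass $qL/6$ and $\bh$ is $q$-wise uniform, then $\Pr[\bh\text{ is not good}]\le mL2^{-q}$.
\end{proposition}

\begin{proof}
Fix a row $i$ and a bucket $\ell$. Let $\bm X_j=\min(A_{ij}^2,1)\cdot\Ind[\bh(j)=\ell]$. Then $\bm S=\sum_j\bm X_j$ is the mass of row $i$ of $A^{\bh,\ell}$, and $\E[\bm S]=q/6$. Let $\bm Z$ be the sum of $\bm X_{j_1}\cdots\bm X_{j_q}$ over all ordered tuples of distinct indices. By $q$-wise independence, $\E[\bm Z]\le(q/6)^q$.

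Suppose $\bm S>q$. Since every $\bm X_j$ lies in $[0,1]$, summing over one index at a time gives $\bm Z\ge\bm S(\bm S-1)\cdots(\bm S-q+1)\ge q!\ge(q/e)^q$. By Markov's inequality, $\Pr[\bm S>q]\le(e/6)^q\le2^{-q}$. Now take a union bound over $i$ and $\ell$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:soft}: the hybrid argument}

\begin{proof}
Condition on $\bh=h$, where $h$ is good. Then $A\bz=\sum_\ell A^{h,\ell}\by^\ell$. Also $A\bu$ is distributed as $\sum_\ell A^{h,\ell}\bu^\ell$, where $\bu^1,\dots,\bu^L$ are independent uniform strings. Replace $\by^\ell$ by $\bu^\ell$ for $\ell=1,\dots,L$ in turn. At step $\ell$, condition on the other $L-1$ strings and absorb their contribution into $v$. Lemma~\ref{lem:swap}, applied with $B=A^{h,\ell}$, shows that this step changes the expectation of $\Psi$ by at most $3m2^{-q}$.

So a good $h$ gives error at most $3mL2^{-q}$. Any other $h$ gives error at most $1$, and by Proposition~\ref{prop:hash} these have total probability at most $mL2^{-q}$.
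\end{proof}

\section{Proof of Theorem~\ref{thm:fixed}}

\begin{proof}
We apply Item 2 of Lemma~\ref{lem:moll}, then Theorem~\ref{thm:soft}, then Item 2 again:
\begin{align*}
\Pr[M(\bz)\le0]&\le\E\big[\Psi(A\bz-b-\theta\vec 1)\big]+m2^{-q}\\
&\le\E\big[\Psi(A\bu-b-\theta\vec 1)\big]+5mL2^{-q}\\
&\le\Pr[M(\bu)\le2\theta]+6mL2^{-q}.
\end{align*}
The same three steps with the shift $+\theta\vec 1$ give
\[
\Pr[M(\bz)\le0]\ge\Pr[M(\bu)\le-2\theta]-6mL2^{-q}.
\]
Combining these bounds, and using Theorem~\ref{thm:anti} with $\Lambda=2\theta=4q^2$ and $K=qL/6$, we get
\begin{align*}
\big|\Pr[A\bz\le b]-\Pr[A\bu\le b]\big|
&\le\Pr\big[|M(\bu)|\le2\theta\big]+6mL2^{-q}\\
&\le(16q^2+6)\sqrt{\frac{12\ln(2m)}{qL}}+6mL2^{-q}.
\end{align*}
The first term is $O(\delta)$ because $\ln(2m)\le q$ and $L\ge q^4/\delta^2$. The second is $O(\delta)$ by \eqref{eq:small}. This proves Theorem~\ref{thm:fixed}, and with it Theorem~\ref{thm:main}.
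\end{proof}

\begin{thebibliography}{GOWZ10}\small

\bibitem[Ben90]{Ben90} V.~Bentkus. Smooth approximations of the norm and differentiable functions with bounded support in Banach space $\ell_\infty^k$. \emph{Lithuanian Math.\ J.}, 30, 1990.

\bibitem[CCK13]{CCK13} V.~Chernozhukov, D.~Chetverikov, and K.~Kato. Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. \emph{Ann.\ Statist.}, 41, 2013.

\bibitem[CCK15]{CCK15} V.~Chernozhukov, D.~Chetverikov, and K.~Kato. Comparison and anti-concentration bounds for maxima of Gaussian random vectors. \emph{Probab.\ Theory Related Fields}, 162, 2015.

\bibitem[CCKK26]{CCKK26} V.~Chernozhukov, D.~Chetverikov, K.~Kato, and Y.~Koike. Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474, 2026.

\bibitem[CDS19]{CDS19} E.~Chattopadhyay, A.~De, and R.~Servedio. Simple and efficient pseudorandom generators from Gaussian processes. In \emph{CCC}, 2019.

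\bibitem[DGJ$^+$10]{DGJ10} I.~Diakonikolas, P.~Gopalan, R.~Jaiswal, R.~Servedio, and E.~Viola. Bounded independence fools halfspaces. \emph{SIAM J.\ Comput.}, 39, 2010.

\bibitem[Ess68]{Ess68} C.-G.~Esseen. On the concentration function of a sum of independent random variables. \emph{Z.\ Wahrsch.\ Verw.\ Gebiete}, 9, 1968.

\bibitem[GKM18]{GKM18} P.~Gopalan, D.~Kane, and R.~Meka. Pseudorandomness via the discrete Fourier transform. \emph{SIAM J.\ Comput.}, 47, 2018.

\bibitem[GMR13]{GMR13} P.~Gopalan, R.~Meka, and O.~Reingold. DNF sparsification and a faster deterministic counting algorithm. \emph{Comput.\ Complexity}, 22, 2013. Numbering follows arXiv:1205.3534.

\bibitem[GOWZ10]{GOWZ10} P.~Gopalan, R.~O'Donnell, Y.~Wu, and D.~Zuckerman. Fooling functions of halfspaces under product distributions. In \emph{CCC}, 2010.

\bibitem[HKM12]{HKM12} P.~Harsha, A.~Klivans, and R.~Meka. An invariance principle for polytopes. \emph{J.\ ACM}, 59, 2012.

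\bibitem[Kan14]{Kan14} D.~Kane. The average sensitivity of an intersection of half spaces. In \emph{STOC}, 2014.

\bibitem[LV96]{LV96} M.~Luby and B.~Veli\v{c}kovi\'c. On deterministic approximation of DNF. \emph{Algorithmica}, 16, 1996.

\bibitem[Mon90]{Mon90} S.~Montgomery-Smith. The distribution of Rademacher sums. \emph{Proc.\ Amer.\ Math.\ Soc.}, 109, 1990.

\bibitem[MZ13]{MZ13} R.~Meka and D.~Zuckerman. Pseudorandom generators for polynomial threshold functions. \emph{SIAM J.\ Comput.}, 42, 2013.

\bibitem[Naz03]{Naz03} F.~Nazarov. On the maximal perimeter of a convex set in $\R^n$ with respect to a Gaussian measure. In \emph{Geometric Aspects of Functional Analysis}, Springer, 2003.

\bibitem[OST22]{OST22} R.~O'Donnell, R.~Servedio, and L.-Y.~Tan. Fooling polytopes. \emph{J.\ ACM}, 69(2), 2022. Our comparisons refer to arXiv:1808.04035 (August 2018).

\bibitem[QYZZ26]{QYZZ26} M.~Qin, P.~Yao, M.~Zhao, and H.~Zhou. Fooling thresholds of halfspaces. arXiv:2609.21329, 2026.

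\bibitem[Ser07]{Ser07} R.~Servedio. Every linear threshold function has a low-weight approximator. \emph{Comput.\ Complexity}, 16, 2007.

\bibitem[SSS95]{SSS95} J.~Schmidt, A.~Siegel, and A.~Srinivasan. Chernoff--Hoeffding bounds for applications with limited independence. \emph{SIAM J.\ Discrete Math.}, 8, 1995.

\bibitem[ST17]{ST17} R.~Servedio and L.-Y.~Tan. Fooling intersections of low-weight halfspaces. In \emph{FOCS}, 2017.

\bibitem[Vad12]{Vad12} S.~Vadhan. Pseudorandomness. \emph{Found.\ Trends Theor.\ Comput.\ Sci.}, 7, 2012.

\end{thebibliography}

\end{document}
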